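\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\val}{{\rm val}}
\newcommand{\lead}{{\rm lead}}
\newcommand{\dec}{{\rm dec}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\err}{{\rm err}}
\newcommand{\poly}{{\rm poly}}

\begin{document}

\title{An Almost Optimal Lower Bound for\\ Testing Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that testing whether a Boolean function is a size-$s$ decision tree, under the uniform distribution, requires $s^{1-o(1)}/\epsilon$ queries for all $\epsilon$ between $2^{-s^{o(1)}}$ and $s^{-O(1/\log\log\log s)}$. The bound holds for adaptive two-sided testers and matches Bshouty's $\tilde O(s/\epsilon)$-query tester in both parameters. The earlier lower bounds for such testers were $\tilde\Omega(\log s)$ and $\Omega(1/\epsilon)$. In particular, no tester makes $s^{0.99}\,\poly(1/\epsilon)$ queries, and we show that the same is true of quantum testers.

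The proof encodes a sum-check protocol in the order in which a smallest decision tree reads its variables. It uses secret sharing and codes for write-once memory.
\end{abstract}

\section{Introduction}

Property testing asks how many values of a function must be seen in order to tell whether it belongs to a given class or is far from every member of the class~\cite{BLR,RS,GGR}. One of the basic classes is size-$s$ Decision Tree, the functions $f:\{0,1\}^n\to\{0,1\}$ computed by a decision tree with at most $s$ leaves. Diakonikolas et al.~\cite{DLM} showed that under the uniform distribution it can be tested with $\tilde O(s^4/\epsilon^2)$ queries, whatever the value of $n$. Chakraborty et al.~\cite{CGM} reduced this to $\tilde O(s/\epsilon^2)$, and Bshouty~\cite{Bsh} to $\tilde O(s/\epsilon)$. All three testers implicitly learn the whole tree. The question is whether that cost is necessary.

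The known lower bounds are exponentially smaller in $s$. Following~\cite{DLM}, Blais et al.~\cite{BBM} gave the bound $\Omega(\log s)$, together with $\Omega(s)$ for one-sided testers. In~\cite{Bsh} the tester is called almost optimal on the basis of Sa\u{g}lam's $\Omega(k\log k)$ bound for parities of $k$ variables~\cite{Sag}. Such a parity needs $2^k$ leaves, however, so this reduction gives only $\Omega(\log s\log\log s)$. Blanc, Lange and Tan~\cite{BLT} list closing the exponential gap as an open problem.

There were reasons to hope for a much better tester. If it only has to reject functions that are far from trees of size $s^{O(\log^2 s/\epsilon^3)}$, then $\poly(\log s,1/\epsilon)\log n$ queries suffice~\cite{BLT}; see also~\cite{BHZ}. Bshouty and Haddad~\cite{BH} recently replaced the product of a size parameter and $1/\epsilon$ by a sum $\psi+1/\epsilon$ for several classes. The hardness results of Koch et al.~\cite{KST} concern running time in the distribution-free model and do not bear on these questions.

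\subsection{Results}

Our main result is the following.

\begin{theorem}\label{Main}
There is a constant $m_0$ for which the following holds. Let $n\ge s$ and $0<\epsilon<1$, and put
$$m=\frac{s}{\log(1/\epsilon)},\qquad \eta=\frac{122}{\log\log\log m}.$$
If $m\ge m_0$ and $\epsilon\le m^{-\eta}$, then every adaptive two-sided $\epsilon$-tester for size-$s$ Decision Tree on $n$ variables makes at least $m^{1-\eta}/\epsilon$ queries. Every quantum $\epsilon$-tester makes at least $m^{1-\eta}$ queries.
\end{theorem}

\begin{corollary}\label{Cor} For size-$s$ Decision Tree on $n\ge s$ variables:
\begin{enumerate}
\item If $2^{-s^{o(1)}}\le\epsilon\le s^{-123/\log\log\log s}$, then the query complexity of $\epsilon$-testing is $s^{1\pm o(1)}/\epsilon$.
\item For no constant $\delta>0$ is there a tester, classical or quantum, that makes $s^{1-\delta}\,\poly(1/\epsilon,\log n)$ queries.
\item If there is a tester that makes $O(\psi(s)+1/\epsilon)$ queries, then $\psi(s)=2^{\Omega(s)}$.
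\end{enumerate}
\end{corollary}

Item~1 shows that the tester of~\cite{Bsh} is optimal up to a factor $s^{o(1)}$. For $n=s$, a tree can be learned from $O(s\log s/\epsilon)$ examples~\cite{BEHW}, so in this range testing is essentially as hard as learning. Item~2 closes the gap in~\cite{BLT} for testers with polynomial dependence on $1/\epsilon$. Item~3 shows that for decision trees a bound of the form studied in~\cite{BH} needs an exponential $\psi$. Table~\ref{TABLE} compares the bounds.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
{\bf Bound}&{\bf Tester}&{\bf Distance $\epsilon$}&{\bf $\#$Queries}&{\bf Reference}\\
\hline\hline
Upper&Two-sided&Any&$\tilde O(s^4/\epsilon^2)$&\cite{DLM}\\ \cline{2-5}
&Two-sided&Any&$\tilde O(s/\epsilon^2)$&\cite{CGM}\\ \cline{2-5}
&Two-sided&Any&$\tilde O(s/\epsilon)$&\cite{Bsh}\\ \hline
Lower&One-sided&Constant&$\Omega(s)$&\cite{BBM}\\ \cline{2-5}
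&Two-sided&Constant&$\tilde\Omega(\log s)$&\cite{DLM,BBM,Sag}\\ \cline{2-5}
&Two-sided&Any&$\Omega(1/\epsilon)$&\cite{BG}\\ \cline{2-5}
&Two-sided&As in Corollary~\ref{Cor}(1)&$s^{1-o(1)}/\epsilon$&This Paper\\ \cline{2-5}
&Quantum&As in Corollary~\ref{Cor}(1)&$s^{1-o(1)}$&This Paper\\ \hline
\end{tabular}
\end{center}
\caption{Testing size-$s$ Decision Tree under the uniform distribution.}\label{TABLE}
\end{table}

The theorem has two limitations. It needs $\epsilon$ to decrease with $s$, although more slowly than any fixed power of $s$, and we do not determine the complexity for constant $\epsilon$. Also, our far instances have trees of size $(1+o(1))s$, so the theorem does not apply to testers that may relax the size bound by a constant factor.

\subsection{Notations}

Logarithms are to base $2$, and $[N]=\{1,\ldots,N\}$. We write $\mu$ for the uniform measure and $\dist(f,g)=\mu\{x: f(x)\ne g(x)\}$. A {\it subcube} is a set of inputs obtained by {\it fixing} some of the variables; the other variables are {\it free}. For a decision tree $T$, $|T|$ is its number of leaves. We assume that no variable is read twice on a path, and identify each node with the subcube of inputs that reach it.

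\subsection{The Model}

An {\it $\epsilon$-tester} is a randomized algorithm that adaptively queries values of $f$. With probability at least $2/3$ it must accept if $f$ has a tree of size at most $s$, and reject if $\dist(f,T)\ge\epsilon$ for every such tree $T$. Its running time is unrestricted. Uniform random examples can be simulated by queries. A {\it quantum} tester may query in superposition.

\section{Overview of the Lower Bound}

\subsection{Preface}

A small decision tree is constant on large subcubes, and a random function is not. So we cannot follow the usual route of making members of the class look random. Both kinds of instances will look like trees locally. What we hide is whether the local pieces can be assembled into a tree of size $s$.

Building a smallest tree is a game against nature in the sense of~\cite{Pap}: the player picks a variable, and nature picks its value. We construct functions for which this game is a sum-check protocol~\cite{LFKN}.

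\subsection{A Bird's Eye View}

{\bf Stage 1: A hidden secret.} Let $\F$ be a field of size $q=2^b$. We apply Shamir's secret sharing~\cite{Sha} recursively $L$ times, with threshold $q/2$. This spreads a secret over a table of $q^L$ entries, of which fewer than $(q/2)^L$ reveal nothing. A prover can argue that the secret is $0$ in $L$ rounds, sending in each round a polynomial and receiving a random field element. A true claim always passes. A false claim fails with probability at least $2^{-L}$.

\medskip\noindent
{\bf Stage 2: A guessing game.} We simulate this protocol by a game in which a player opens $O(L)$ boxes in any order, making a binary guess before each one. The value of the game is slightly higher when the secret is $0$.

\medskip\noindent
{\bf Stage 3: A Boolean function.} We turn the game into a function whose smallest tree has size $2^{(b+O(1))L}$. This size decreases linearly with the value of the game, even for trees that make a few errors. For large $b$, both the size and the number of table entries needed are $2^{bL(1\pm o(1))}$.

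\medskip\noindent
{\bf Stage 4: The factor $1/\epsilon$.} Every table entry is protected by secret keys of about $\log(1/\epsilon)$ bits. A tester must find a key by trial, whereas a tree checks it with about $\log(1/\epsilon)$ branches.

\subsection{Digest: Why the Order Matters}

The main difficulty is in Stage~2. In each round the prover sends $bq/2$ bits and receives only $b$. If the tree had to read a variable for every bit sent, its size would be far larger than the table. We therefore encode a message in {\it which} boxes are opened next. A box cannot be closed again, so a pool of boxes is a write-once memory. With a code in the style of Rivest and Shamir~\cite{WOM}, opening two boxes replaces the stored message by an arbitrary new one.

This creates a second difficulty. Opening more boxes gives more information, so we must stop the player from opening them ahead of time, while keeping all honest orders exactly tied. We do this with payoffs that are symmetric in the boxes of a pool.

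The secret sharing, the sum-check analysis and the memory code are standard. The new parts are the payoffs of Section~\ref{SecGame} and the reduction of Section~\ref{SecTree}.

\section{Hiding a Secret in a Table}

Fix integers $b\ge 2$ and $L\ge0$. Let $q=2^b$ and $d=q/2$, and identify the field $\F$ of size $q$ with $\{0,1\}^b$. Let $\Pi$ be the set of polynomials in $\F[X]$ of degree less than $d$. For $p\in\Pi$, let $\lead(p)$ be the coefficient of $X^{d-1}$. A {\it table} is a map $\Phi:\F^L\to\F$.

For $\sigma\in\F$, let $\D_\sigma$ be the distribution of the table produced in Figure~\ref{Share}. We say that $\Phi$ {\it shares} $\sigma$ if it is in the support of $\D_\sigma$.

\begin{figure}[h!]
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\bf Share}$(\sigma)$
\begin{enumerate}\itemsep0pt
\item Give the empty string the label $\sigma$.
\item For each string $\alpha$ over $\F$ of length less than $L$, in order of length:\\
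choose $p^*_\alpha\in\Pi$ uniformly, subject to $\lead(p^*_\alpha)$ being the label of $\alpha$;\\
for every $r\in\F$, give $\alpha r$ the label $p^*_\alpha(r)$.
\item Output the table $\Phi$ that maps each $\alpha\in\F^L$ to its label.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{Recursive secret sharing.}\label{Share}
\end{figure}

\begin{lemma}\label{Private}
If $J\subseteq\F^L$ and $|J|<d^L$, then the distribution of $\Phi|_J$ under $\D_\sigma$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
We use induction on $L$. For $L=0$ the set $J$ is empty. For $L\ge1$, call $r\in\F$ heavy if at least $d^{L-1}$ strings of $J$ start with $r$. There are at most $d-1$ heavy elements. The polynomial $p^*$ of the empty string has $d-1$ uniform coefficients, so its values at the heavy elements are independent and uniform for every $\sigma$. Given $p^*$, the $q$ subtables are independent. By induction, the part of $J$ in the subtable of a non-heavy $r$ has a distribution that does not depend on $p^*(r)$.
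\end{proof}

\section{Simulating the Protocol by a Guessing Game}\label{SecGame}

\subsection{Guessing Games}

A {\it guessing game} has $N$ closed {\it boxes}. Box $j$ holds $o_j=(\gamma_j,w_j)\in\{0,1\}\times\{0,1\}^{b_j}$. The vector of {\it contents} $o=(o_1,\ldots,o_N)$ is uniform in the set $\Omega$ of all such vectors. We call $(-1)^{\gamma_j}$ the {\it sign} of box $j$, and write $\chi_S$ for the product of the signs of a set $S$ of boxes. Each box has a {\it payoff} $\beta_j:\Omega\to\Z$, which the player knows.

The player opens all the boxes, one at a time, in an adaptively chosen order. Just before opening box $j$, the player announces a {\it guess} $a_j\in\{+1,-1\}$. The {\it gain} is $\sum_ja_j\beta_j(o)$, and $\val(\beta)$ is the largest expected gain. Private coins do not increase it.

Let $\bar\beta_j$ be the expectation of $\beta_j(o)$ given the contents seen before box $j$ is opened. The guesses do not affect what is seen, so
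\begin{equation}\label{Value}
\val(\beta)=\max\ \E\Big[\sum_j|\bar\beta_j|\Big],
\end{equation}
where the maximum is over adaptive orders.

Put $W=q^d=|\Pi|$, $M=4W+1$ and $L_0(b)=2M^2$. The goal of this section is the following lemma.

\begin{lemma}\label{Game}
Let $L\ge L_0(b)$. There are $N$ boxes with $L<N\le 9L$ and $\sum_jb_j=b(L+1)$, a map $r:\Omega\to\F^L$, a number $V\ge0$, and payoffs $\beta^\Phi$ for every table $\Phi$, such that:
\begin{enumerate}
\item $|\beta^\Phi_j(o)|\le 2^{3L}$, and the vector $\beta^\Phi(o)$ is determined by $o$ and the single entry $\Phi(r(o))$.
\item If $\Phi$ shares $0$, then $\val(\beta^\Phi)\ge V$.
\item If $\Phi$ shares $1$, then $\val(\beta^\Phi)\le V-4$.
\end{enumerate}
\end{lemma}

\subsection{The Boxes}

There are $L+1$ boxes called {\it clocks}, numbered $1,\ldots,L+1$. Besides its sign, clock $h$ holds an element $r_h\in\F$. Put $r(o)=(r_1,\ldots,r_L)$. Let $Z_h$ be the product of the signs of clocks $1,\ldots,h$, with $Z_0=1$.

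The other boxes are called {\it cells} and hold only a sign. They form $R=\lceil L/W\rceil\ge2$ {\it pools} of $M$ cells each. Thus $N\le (L/W+1)\cdot 5W+L+1\le 9L$.

Identify each pool with $\Z_M$ and fix a surjection $\dec:\Z_M\to\Pi$. A subset $S$ of a pool {\it stores} the polynomial $p_S=\dec(\sum_{i\in S}i)$.

\begin{lemma}\label{Write}
If $S\subseteq\Z_M$, $|S|<2W$ and $p\in\Pi$, then there are distinct $i,i'\notin S$ such that $S\cup\{i,i'\}$ stores $p$.
\end{lemma}
\begin{proof}
Choose $e$ with $\dec(e+\sum_{i\in S}i)=p$. Since $M$ is odd, the map $i\mapsto e-i$ has one fixed point and splits the other elements into $2W$ pairs. One of these pairs avoids $S$.
\end{proof}

Round $h\in[L]$ of the protocol uses the pool $P(h)$ with number $h\bmod R$. Consecutive rounds use different pools. Round $h$ is the $\lceil h/R\rceil$-th round to use its pool, so we put $n_h=2\lceil h/R\rceil\le 2W$. In honest play, exactly $n_h$ cells of $P(h)$ are open when clock $h$ is opened.

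For a pool $P$ and $k\in[M]$, define the {\it release time}
$$\rho(P,k)=\begin{cases}h-1&\mbox{if $P=P(h)$ and $k\in\{n_h-1,n_h\}$ for some $h\in[L]$,}\\ L+1&\mbox{otherwise.}\end{cases}$$
It is nondecreasing in $k$. The $k$-th cell to be opened in $P$ is {\it early} if one of the clocks $1,\ldots,\rho(P,k)$ is still closed at that moment.

\subsection{The Payoffs of the Cells}

Put $A=2^{M+2}$ and $\Lambda=(L+1)4^M$. The payoff of a cell $i$ in the pool $P$ is
$$\beta_i=\Lambda\sum_{k=1}^{M}A^k\,Z_{\rho(P,k)}\sum_{S\subseteq P\setminus\{i\},\ |S|=k-1}\chi_S .$$

\begin{lemma}\label{Cells}
There is a number $V_0\ge0$ such that for every adaptive order there is a random variable $I$ with $\E[I]=V_0$ and the following property. If no cell is early, then $\sum_{\rm cells}|\bar\beta_i|=I$. Otherwise $\sum_{\rm cells}|\bar\beta_i|\le I-\Lambda$.
\end{lemma}
\begin{proof}
Let $i$ be the $k$-th cell opened in $P$, and let $S_0$ be the set of the $k-1$ cells of $P$ opened before it. Define
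$$I_{P,k}=\Lambda\,\Bigg|\sum_{k'=1}^{k}A^{k'}Z_{\rho(P,k')}\sum_{S\subseteq S_0,\ |S|=k'-1}\chi_S\Bigg|,\qquad I=\sum_{P,k}I_{P,k}.$$
A product of distinct signs has conditional expectation zero unless all its boxes are open. Since $\rho(P,\cdot)$ is nondecreasing, $|\bar\beta_i|=I_{P,k}$ when $i$ is not early.

The term $k'=k$ has absolute value $A^k$. The absolute values of the terms with $k'<k$ add up to at most $A^{k-1}2^M=A^k/4$. If $i$ is early, the term $k'=k$ is missing from $\bar\beta_i$. Hence in that case
$$|\bar\beta_i|\le \Lambda A^k/4\le I_{P,k}-\Lambda A^k/2\le I_{P,k}-\Lambda .$$

It remains to see that $\E[I]$ does not depend on the order. We can generate a play as follows. Draw in advance the contents of the clocks and a list of $M$ uniform signs for each pool. Whenever a cell is opened, give it the next sign on the list of its pool. Then $I$ is a fixed function of the clock signs and the lists, whichever cells the player picks.
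\end{proof}

\subsection{The Payoffs of the Clocks}

Set $P(0)=P(L+1)=\emptyset$ and $n_0=n_{L+1}=0$. For $h\in[L+1]$, consider the pairs $(S,S')$ with $S\subseteq P(h-1)$, $|S|=n_{h-1}$, $S'\subseteq P(h)$ and $|S'|=n_h$. Such a pair is {\it consistent at $h$} if
$$\begin{cases}
\lead(p_{S'})=0&\mbox{when $h=1$,}\\
\lead(p_{S'})=p_S(r_{h-1})&\mbox{when $2\le h\le L$,}\\
\Phi(r_1,\ldots,r_L)=p_S(r_L)&\mbox{when $h=L+1$.}
\end{cases}$$
The payoff of clock $h$ is
$$\beta_h=Z_{h-1}\sum_{(S,S')\ {\rm consistent\ at}\ h}\chi_S\,\chi_{S'},$$
and $|\beta_h|\le 4^M$. Call a play {\it perfect} if no cell is early and $|\bar\beta_h|=1$ for every clock $h$.

\begin{lemma}\label{Clocks}
A play with no early cell is perfect if and only if the clocks are opened in increasing order and, whenever a clock $h$ is opened, the sets of open cells of $P(h-1)$ and $P(h)$ form a pair consistent at $h$. Moreover, $\sum_j|\bar\beta_j|=I+L+1$ in a perfect play, and $\sum_j|\bar\beta_j|\le I+L$ in every other play.
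\end{lemma}
\begin{proof}
Consider the moment when clock $h$ is opened. If one of the clocks $1,\ldots,h-1$ is closed, its sign is an independent uniform factor of $\beta_h$, so $\bar\beta_h=0$. Otherwise consistency at $h$ is already determined, and $\bar\beta_h$ is the sum defining $\beta_h$ restricted to pairs of sets of open cells.

Suppose no cell is early. Since $R\ge2$, the $(n_{h-1}+1)$-th cell of $P(h-1)$ and the $(n_h+1)$-th cell of $P(h)$, where they exist, have release times at least $h$. So at most $n_{h-1}$ and $n_h$ cells of these pools are open, and the restricted sum has at most one term. Thus $|\bar\beta_h|\in\{0,1\}$, and the characterization follows. By Lemma~\ref{Cells}, so do both claims on $\sum_j|\bar\beta_j|$ in this case.

If some cell is early, then $\sum_j|\bar\beta_j|\le I-\Lambda+(L+1)4^M=I$.
\end{proof}

\subsection{The Value of the Game}

In the next two lemmas we fix polynomials $p^*_\alpha$ with which {\bf Share} produces $\Phi$.

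\begin{lemma}\label{Complete}
If $\Phi$ shares $0$, then there is an order in which every play is perfect.
\end{lemma}
\begin{proof}
For $h=1,\ldots,L$, open two cells of $P(h)$ so that its open cells store $p^*_{r_1\cdots r_{h-1}}$, and then open clock $h$. Lemma~\ref{Write} applies because only $n_h-2<2W$ cells of $P(h)$ were open. Finally open clock $L+1$ and then the remaining cells. No cell is early, and all the pairs are consistent by the definition of {\bf Share}.
\end{proof}

\begin{lemma}\label{Sound}
If $\Phi$ shares $1$, then in every order the play is perfect with probability at most $1-2^{-L}$.
\end{lemma}
\begin{proof}
For $h\in[L]$, let $r'_h$ be the field element in the $h$-th clock to be opened. Let $p_h$ be the polynomial stored by the open cells of $P(h)$ just before that moment, and put $p_h^*=p^*_{r'_1\cdots r'_{h-1}}$. Call round $h$ {\it lucky} if $p_h\ne p^*_h$ and $p_h(r'_h)=p^*_h(r'_h)$. Given the past, both polynomials are fixed and $r'_h$ is uniform. So round $h$ is lucky with conditional probability at most $(d-1)/q<1/2$. With probability at least $2^{-L}$, no round is lucky.

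Suppose the play is perfect. Then $r'_h=r_h$. Exactly $n_h$ cells of $P(h)$ are open both when clock $h$ is opened and when clock $h+1$ is opened, so they are the same cells. By Lemma~\ref{Clocks},
$$\lead(p_1)=0,\qquad \lead(p_{h+1})=p_h(r_h)\quad(h<L),\qquad p_L(r_L)=\Phi(r_1,\ldots,r_L).$$
Since $\lead(p_1^*)=1$, we have $p_1\ne p_1^*$. If $p_h\ne p_h^*$, $h<L$ and round $h$ is not lucky, then
$$\lead(p_{h+1})=p_h(r_h)\ne p^*_h(r_h)=\lead(p^*_{h+1}),$$
so $p_{h+1}\ne p^*_{h+1}$. If no round were lucky, we would get $p_L(r_L)\ne p_L^*(r_L)=\Phi(r_1,\ldots,r_L)$. So a perfect play has a lucky round.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Game}]
By (\ref{Value}) and Lemmas~\ref{Cells}--\ref{Sound}, the value is at least $V_0+L+1$ if $\Phi$ shares $0$, and at most $V_0+L+1-2^{-L}$ if $\Phi$ shares $1$. Let $\beta^\Phi$ be the payoffs above multiplied by $2^{L+2}$, and let $V=2^{L+2}(V_0+L+1)$. This gives items 2 and 3.

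Only the payoff of clock $L+1$ involves $\Phi$, and it uses only $\Phi(r(o))$. Finally, since $L\ge2M^2\ge M^2+5M+2$,
$$|\beta_j^\Phi|\le 2^{L+2}\Lambda A^M2^M=2^{L+2}(L+1)2^{M^2+5M}\le 2^{3L}.\qedhere$$
\end{proof}

\section{From Guessing Games to Decision Trees}\label{SecTree}

Throughout this section, $\beta$ is any guessing game with $N\ge2$ boxes and $|\beta_j|\le B$, where $B\ge1$ is an integer. We fix positive integers $t,\ell,K,k_0,k_1$ with
\begin{equation}\label{Params}
8NB\le K\le 2^\ell,\qquad k_0=2N+2,\qquad 2^{k_1}\ge (t+2^\ell)2^{k_0},
\end{equation}
and a {\it key} $\kappa_o\in\{0,1\}^t$ for every $o\in\Omega$. Put
$$D_1=3N+\sum_jb_j,\qquad U=2^{D_1+k_1},\qquad D=D_1+t+\ell+k_1 .$$
We construct a Boolean function $f=f_{\beta,\kappa}$ and prove the following.

\begin{lemma}\label{Embed} The function $f$ has at most $2^{\ell-1}U$ variables, and
\begin{enumerate}
\item $f$ is computed by a tree of size at most $U\,(K+NB-\val(\beta)+1)$.
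\item Every tree $T$ satisfies $\ |T|/U+2^{t+\ell+4}\,\dist(T,f)\ \ge\ K+NB-\val(\beta)$.
\end{enumerate}
\end{lemma}

\subsection{The Function}

A box is represented by four variables that form two {\it pairs}, $(u_+,u'_+)$ and $(u_-,u'_-)$. For $a\in\{+,-\}$ let $\lambda_a=u_a\oplus u'_a$, and define
$$g=\lambda_+\lambda_-\oplus u_+\oplus u_- .$$
If $\lambda_a=0$ then $g=u_a\oplus u_{-a}$, and if $\lambda_a=1$ then $g=u_a\oplus u'_{-a}$. We say that pair $a$ {\it selects} $u_{-a}$ in the first case and $u'_{-a}$ in the second. So $g$ is uniform given one pair, and flipping a selected variable flips $g$. No two variables determine $g$: fixing a pair leaves a selected variable free, and fixing one variable of each pair leaves a polynomial of degree two.

Thus $g$ can be computed with three reads, by reading either pair $a$ and then the variable it selects. This reveals $\lambda_a$ but not $\lambda_{-a}$. The choice of $a$ will be the player's guess.

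The function $f$ has the following disjoint groups of variables.
\begin{itemize}
\item The {\it box variables}: for each $j\in[N]$, a copy $u^j$ of the four variables above, with pair sums $\lambda^j_a$, and two blocks $w^{j,0},w^{j,1}$ of $b_j$ variables each.
\item For each $o\in\Omega$, a block $v^o$ of $t$ variables and a block $z^o$ of $\ell$ variables. We read $z^o$ as an integer in $\{0,\ldots,2^\ell-1\}$.
\item A block $y^c$ for each {\it color} $c$. The colors are $\bot$, whose block has $k_0$ variables, and the {\it live} colors $(o,z)\in\Omega\times\{0,\ldots,K-1\}$, whose blocks have $k_1$ variables.
\end{itemize}
Since $|\Omega|=2^{D_1-2N}$, by (\ref{Params}) the number of variables is
$$4N+2\sum_jb_j+k_0+|\Omega|(t+\ell+Kk_1)\le 3|\Omega|2^{\ell+k_1}\le 2^{\ell-1}U.$$

For each $o\in\Omega$, split $\{0,\ldots,2NB-1\}$ into consecutive intervals, one for each $(j,a)\in[N]\times\{+1,-1\}$ in a fixed order. The interval of $(j,a)$ has length $B+a\beta_j(o)$. If $z$ lies in it, we say that the live color $(o,z)$ has the {\it mark} $(j,a)$. For any guesses $a_1,\ldots,a_N$,
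\begin{equation}\label{Marks}
\#\{z: (o,z)\mbox{ has the mark $(j,-a_j)$ for some $j$}\}=NB-\sum_ja_j\beta_j(o).
\end{equation}
The function is defined in Figure~\ref{Eval}.

\begin{figure}[h!]
\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\bf The function $f_{\beta,\kappa}(x)$}
\begin{enumerate}\itemsep0pt
\item For each $j$, let $\gamma_j=g(u^j)$ and $o_j=(\gamma_j,w^{j,\gamma_j})$. Let $o=o(x)=(o_1,\ldots,o_N)$.
\item If $v^o=\kappa_o$ and $z^o<K$, the color of $x$ is $c=(o,z^o)$. Otherwise it is $c=\bot$.
\item Let $Y$ be the parity of $y^c$.
\item If $c$ has a mark $(j,a)$, output $Y\oplus\lambda^j_a$. Otherwise output $Y$.
\end{enumerate}
\end{minipage}}
\end{center}
\caption{The function built from a guessing game.}\label{Eval}
\end{figure}

\subsection{Schedules}

The {\it legal} way to read box $j$ is to read any variable of $u^j$, then the other variable of its pair, then the variable that this pair selects, and then the variables of $w^{j,\gamma_j}$ in any order. Reads from different boxes may be interleaved. Every other read is {\it illegal}. A node reached by legal reads is {\it complete} if all the boxes have been read to the end, that is, if its depth is $D_1$. A complete node determines the contents $o$ and the guesses $a_1,\ldots,a_N$, where $a_j$ is the pair of $u^j$ that was read in full.

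A {\it schedule} is a tree that makes only legal reads and whose leaves are all complete. Its {\it gain} is the average of $\sum_ja_j\beta_j(o)$ over its $2^{D_1}$ leaves.

\begin{lemma}\label{Sched}
The largest gain of a schedule is $\val(\beta)$.
\end{lemma}
\begin{proof}
A strategy gives a schedule with the same gain: to open box $j$ with guess $a_j$, read it legally, starting with pair $a_j$.

Conversely, a player can simulate a schedule. The first two reads in $u^j$ are answered by private coins. At the third read, the player announces the pair just read as $a_j$, opens box $j$, and answers with the unique bit that makes $g(u^j)=\gamma_j$. Reads in $w^{j,\gamma_j}$ are answered from $w_j$. Each answer is uniform given the previous answers, so the simulation reaches a uniform leaf. The contents and guesses at that leaf are those of the play.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Embed}, item 1]
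Start with an optimal schedule. At a leaf with contents $o$, read $v^o$ until it first disagrees with $\kappa_o$. If it never does, read $z^o$. This produces at most $t+2^\ell$ branches of color $\bot$ and $K$ branches of live colors. In each branch read the block of its color. This determines $f$ unless the mark is $(j,-a_j)$ for some $j$, in which case we also read the fourth variable of $u^j$. By (\ref{Marks}) and (\ref{Params}), the size is at most
$$2^{D_1}\Big((t+2^\ell)2^{k_0}+2^{k_1}\big(K+NB-\val(\beta)\big)\Big)\le U\,(K+NB-\val(\beta)+1).\qedhere$$
\end{proof}

\subsection{The Weight of a Leaf}

Let ${\cal E}$ be the set of inputs of live color. For every setting of the box variables, ${\cal E}$ has conditional probability $K2^{-t-\ell}$. Define the {\it weight} of a set $C$ of inputs as $\omega(C)=2^D\mu(C\cap {\cal E})$. The total weight is $UK$.

A subcube {\it covers} a block if it fixes all the variables of the block. Suppose all the inputs of a subcube $C$ have the same live color $c=(o,z)$ and $C$ covers $y^c$. Then $C$ fixes at least three variables of each $u^j$, and it covers $v^o$, $z^o$ and each $w^{j,\gamma_j}$. With $y^c$, these are at least $D$ variables. We call such a $C$ {\it tight} if it fixes exactly $D$ variables, and {\it good} if in addition $f$ is constant on it. A tight subcube has weight $1$. It fixes exactly three variables of each $u^j$, the blocks just listed, and nothing else.

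For a leaf $C$ of a tree $T$, let $\err(C)=\mu\{x\in C:T(x)\ne f(x)\}$.

\begin{lemma}\label{Leaf}
Every leaf $C$ satisfies $\ 2\omega(C)\le 1+{\bf 1}[C\mbox{ is good}]+2^{D+4}\err(C)$.
\end{lemma}
\begin{proof}
Let $C^\circ$ be the set of $x\in C$ for which $C$ does not cover the block of the color of $x$. Flipping a free variable of that block preserves $C$ and the color, and flips $f$. Hence $\err(C)\ge\mu(C^\circ)/2$. Let $\theta$ be the number of blocks $y^c$ that $C$ covers.

\medskip\noindent
{\bf Case 1:} no live color has its block covered, or $\theta\ge2$. We claim that $\omega(C\setminus C^\circ)\le1/2$. In the first situation this weight is $0$. In the second, $C$ fixes at least $k_1+(\theta-1)k_0$ of the $y$-variables. Each live color has measure $2^{2N+k_1-D}$, and the color is independent of the $y$-variables. Therefore
$$\omega(C\setminus C^\circ)\le\theta\, 2^{2N-(\theta-1)k_0}\le\theta\,4^{-(\theta-1)}\le 1/2 .$$
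It follows that $2\omega(C)\le1+2^{D+1}\mu(C^\circ)\le 1+2^{D+2}\err(C)$.

\medskip\noindent
{\bf Case 2:} $\theta=1$, the covered block has a live color $c$, and some input in $C$ has another color. Having color $c$ is a conjunction of equations of degree at most two over $\F_2$. Such an equation, if it fails somewhere on a subcube, fails on at least a quarter of it. So $\mu(C^\circ)\ge\mu(C)/4$, and $2\omega(C)\le 2^{D+1}\mu(C)\le2^{D+4}\err(C)$.

\medskip\noindent
{\bf Case 3:} $\theta=1$, the covered block has a live color $c$, and all the inputs in $C$ have color $c$. If $C$ is not tight, it fixes more than $D$ variables and $2\omega(C)\le1$. If $C$ is good, both sides of $2\omega(C)\le 1+{\bf 1}[C\mbox{ is good}]$ equal $2$. If $C$ is tight but not good, then $f$ is a nonconstant affine function on $C$. Then $\err(C)=2^{-D-1}$, and the inequality holds again.
\end{proof}

\subsection{The Number of Good Leaves}

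\begin{lemma}\label{Good}
Every tree $T$ has at most $U\,(K-NB+\val(\beta))$ good leaves.
\end{lemma}
\begin{proof}
Let $x$ be uniform in ${\cal E}$. Then the box variables are uniform and, given them, $z^{o(x)}$ is uniform in $\{0,\ldots,K-1\}$. Let $G$ be the event that $x$ reaches a good leaf. Good leaves have weight $1$, so their number is $UK\cdot\Pr[G]$.

Follow $T$ from the root until it reaches a leaf or is about to make an illegal read. Call this the {\it stopping node} $C$. Only box variables have been read up to $C$.

Suppose first that $C$ is complete, with contents $o$ and guesses $a$. A tight leaf at or below $C$ leaves the fourth variable of every $u^j$ free. So it is not good if its color has a mark $(j,-a_j)$. By (\ref{Marks}),
$$\Pr[G\mid C]\le\phi(o,a):=\frac{K-NB+\sum_ja_j\beta_j(o)}{K}.$$
Note that $\phi(o,a)\ge 1-2NB/K\ge3/4$ for all $o$ and $a$.

Now suppose that $C$ is not complete. We show that $\Pr[G\mid C]\le3/4$. If $C$ is a leaf, it fixes fewer than $D$ variables and is not good. Otherwise, consider the variable read at $C$. Every leaf below $C$ fixes it.
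\begin{enumerate}
\item It lies in $y^\bot$. Then $G$ is impossible.
\item It lies in $v^o$, $z^o$ or some $y^{(o,z)}$. Then $G$ requires $o(x)=o$. Some box $j$ is unfinished, so either $\gamma_j$ or a bit of $w^{j,\gamma_j}$ is still uniform. Hence $\Pr[G\mid C]\le1/2$.
\item It lies in $w^{j,\gamma}$. Then $G$ requires $\gamma_j=\gamma$. Since the read is illegal, $\gamma_j$ is either still uniform or known to differ from $\gamma$. Hence $\Pr[G\mid C]\le1/2$.
\item It is the second read in $u^j$ and is not in the same pair as the first. The two sums $\lambda^j_+,\lambda^j_-$ are then independent and uniform. With probability $1/4$ both unread variables of $u^j$ are selected. In that event, a leaf on which $g(u^j)$ is constant fixes all four variables and is not tight. Hence $\Pr[G\mid C]\le3/4$.
\item It is the third read in $u^j$ and is not the selected variable, or it is the fourth read in $u^j$. Again a leaf on which $g(u^j)$ is constant fixes all four variables, so $G$ is impossible.
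\end{enumerate}

Cut $T$ at its stopping nodes, and extend each incomplete one by arbitrary legal reads until all the leaves are complete. The result is a schedule. By the two bounds above and $\phi\ge3/4$, $\Pr[G]$ is at most the average of $\phi$ over the leaves of this schedule. By Lemma~\ref{Sched}, this average is at most $(K-NB+\val(\beta))/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Embed}, item 2]
Sum Lemma~\ref{Leaf} over the leaves of $T$ and apply Lemma~\ref{Good}:
$$2UK\le|T|+U\,(K-NB+\val(\beta))+2^{D+4}\dist(T,f).$$
Now divide by $U$ and use $2^D=U2^{t+\ell}$.
\end{proof}

\section{The Lower Bound}

We first prove the bound in terms of $b$ and $L$, and then choose these parameters.

\begin{lemma}\label{Param}
Let $b\ge2$, $L\ge L_0(b)$, $0<\epsilon\le2^{-5L}$ and $n\ge s\ge2^{(b+54)L}\log(1/\epsilon)$. Every $\epsilon$-tester for size-$s$ Decision Tree on $n$ variables makes at least $2^{(b-6)L}/\epsilon$ queries. Every quantum $\epsilon$-tester makes at least $2^{(b-6)L}$ queries.
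\end{lemma}
\begin{proof}
{\bf The parameters.} Take the games of Lemma~\ref{Game}. Put
$$B=2^{3L},\qquad \ell=4L,\qquad t=\lfloor\log(1/\epsilon)\rfloor-\ell-4\ge1,\qquad k_0=2N+2 .$$
Let $U$ be the power of two with $2^{\ell-1}\le s/U<2^\ell$, and set
$$k_1=\log U-D_1,\qquad K=\lfloor s/U-NB+V\rfloor-1 .$$

We check (\ref{Params}). Since $N\le9L$, we have $2\ell+1+D_1+k_0\le(b+53)L+b+3\le(b+54)L$. Therefore
$$2^{k_1}>s\,2^{-\ell-D_1}\ge t\,2^{\ell+1+k_0}\ge(t+2^\ell)2^{k_0}.$$
No gain exceeds $NB$, so $0\le V\le NB$ by item 2 of Lemma~\ref{Game}. Hence $K<2^\ell$ and $K\ge2^{\ell-1}-NB-2\ge8NB$.

\medskip\noindent
{\bf The instances.} For a table $\Phi$ and keys $\kappa$, let $f=f_{\beta^\Phi,\kappa}$. It has at most $2^{\ell-1}U\le s\le n$ variables, and we add irrelevant ones to reach $n$. This does not change the distance to size-$s$ trees, since the irrelevant variables of a tree can be fixed without increasing its size or its error. The choice of $K$ gives
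$$s/U-2<K+NB-V\le s/U-1 .$$
If $\Phi$ shares $0$, then $f$ has a tree of size at most $s$, by Lemma~\ref{Game} and item 1 of Lemma~\ref{Embed}. If $\Phi$ shares $1$ and $|T|\le s$, then item 2 of Lemma~\ref{Embed} gives
$$2^{t+\ell+4}\,\dist(T,f)\ge K+NB-V+4-s/U>2,$$
so $\dist(T,f)>\epsilon$. Thus a tester must accept with probability at least $2/3$ when $\Phi$ is drawn from $\D_0$, and at most $1/3$ when it is drawn from $\D_1$, whatever the keys are.

\medskip\noindent
{\bf Classical testers.} Let $H=d^L=2^{(b-1)L}$, and suppose the tester makes $Q\le2^{t-4}H$ queries. Choose the keys independently and uniformly. A query $x$ is an {\it attempt} on $o=o(x)$, and it {\it hits} $o$ if $v^o=\kappa_o$. We tell the tester whether each query is a hit and, if it is, the entry $\Phi(r(o))$. By item 1 of Lemma~\ref{Game}, this information determines $f(x)$.

Until $o$ is hit, its key is uniform among the strings not yet tried on $o$. So each of the first $2^{t-1}$ attempts on $o$ is the first hit of $o$ with conditional probability at most $2^{1-t}$. At most $Q2^{1-t}$ elements of $\Omega$ receive more than $2^{t-1}$ attempts. The expected number of distinct elements hit is therefore at most $4Q/2^t\le H/4$.

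Abort the run as soon as $H$ distinct elements are hit, before the last entry is revealed. By Markov's inequality this happens with probability at most $1/4$. For fixed coins and keys, the run up to this point reads fewer than $H$ entries of $\Phi$. By Lemma~\ref{Private}, each transcript of such a run has the same probability under $\D_0$ and $\D_1$. So the two acceptance probabilities of the tester differ by at most $1/4<1/3$, a contradiction. Hence
$$Q>2^{t-4}H\ge2^{(b-5)L-9}/\epsilon\ge2^{(b-6)L}/\epsilon .$$

\noindent
{\bf Quantum testers.} Fix any keys. The acceptance probability of a quantum algorithm with $Q$ queries is a real polynomial of degree at most $2Q$ in the values $f(x)$~\cite{BBCMW}. Each $f(x)$ depends on at most one entry of $\Phi$. If $2Q<H$, then by Lemma~\ref{Private} every monomial has the same expectation under $\D_0$ and $\D_1$. Hence $Q\ge H/2\ge2^{(b-6)L}$.
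\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let
$$b=\Big\lfloor\frac12\log\log\log m\Big\rfloor,\qquad L=\Big\lfloor\frac{\log m}{b+54}\Big\rfloor .$$
Then $q\le\sqrt{\log\log m}$, so $L_0(b)\le50q^q=(\log m)^{o(1)}$. For $m\ge m_0$ we thus have $b\ge2$, $L\ge L_0(b)$ and $(b+54)^2\le\log m$. Also $\eta\ge61/(b+54)$, so $\epsilon\le m^{-\eta}\le2^{-5L}$. Finally, $s=m\log(1/\epsilon)\ge2^{(b+54)L}\log(1/\epsilon)$. So Lemma~\ref{Param} applies, and
$$(b-6)L\ge\log m-(b+54)-60L\ge\Big(1-\frac{61}{b+54}\Big)\log m\ge(1-\eta)\log m.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
In the range of item 1 we have $s^{1-o(1)}\le m\le s$, and $\epsilon\le m^{-\eta}$ for large $s$. The lower bound is then Theorem~\ref{Main}. The upper bound is the $\tilde O(s/\epsilon)$-query tester of~\cite{Bsh}, since $\log(s/\epsilon)=s^{o(1)}$.

For item 2, take $n=s$ and $\epsilon=s^{-123/\log\log\log s}$. Such a tester would make $s^{1-\delta+o(1)}$ queries, while Theorem~\ref{Main} requires $s^{1-o(1)}$.

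For item 3, suppose a tester makes at most $C(\psi(s)+1/\epsilon)$ queries. Fix a constant $m\ge m_0$ with $m^{1-\eta}\ge2C$, and take $\epsilon=2^{-s/m}$. For large $s$, Theorem~\ref{Main} gives $C(\psi(s)+1/\epsilon)\ge2C/\epsilon$. Hence $\psi(s)\ge2^{s/m}$.
\end{proof}

\end{document}
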